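\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\GG{\mathcal G}
\def\OO{\mathcal O}
\def\m{\mathfrak m}
\newcommand\Aff{\operatorname{Aff}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}
\newcommand\End{\operatorname{End}}
\newcommand\Nrd{\operatorname{Nrd}}
\newcommand\Bd{B_{\mathrm{DIFF}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Which $h$-cobordisms can be inertial?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $h$-cobordism is inertial if its two ends are homeomorphic. For every finite group $G$ and every $n\geqslant 37$ we characterize the subsets of $Wh(G)$ which occur as the set of torsions of inertial $h$-cobordisms from a closed orientable $n$-manifold with fundamental group $G$. The main restriction is a Galois symmetry, present in all dimensions $\geqslant 5$. We solve the same problem for self-equivalences of finite complexes, and we show that high-dimensional manifolds which are homeomorphic and smoothly $h$-cobordant need not be diffeomorphic.
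\end{abstract}

\maketitle

\section{Introduction}

Surgery theory compares two manifolds by constructing an $h$-cobordism between them, and one would like to know what can be concluded when its Whitehead torsion is not zero. Let $M$ be a closed, connected, orientable topological manifold of dimension $n\geqslant5$ with fundamental group $G$. Each $\tau\in Wh(G)$ is the torsion of a unique $h$-cobordism starting at $M$, and we write $M_\tau$ for its other end. The {\em inertial set} of $M$ is
$$I(M)=\{\tau\in Wh(G)\,|\,M_\tau \text{ is homeomorphic to } M\}.$$
Jahren and Kwasik \cite{JK,JK2} single out its determination as a central problem, with finite $G$ as the main case.

Most of what is known concerns particular manifolds. The inertial set is trivial for lens spaces \cite{mwt} and other spherical space forms \cite{KS}. It is all of $Wh(G)$ after sufficiently many connected sums with products of spheres \cite{HL}; see \cite{H75,L74} for other constructions of inertial $h$-cobordisms. Hausmann \cite{H80} found that $I(M)$ need not be a subgroup and is not a homotopy invariant. In \cite{JK} it is shown that if $G$ is finite and $Wh(G)$ is infinite, then some $h$-cobordism classes contain infinitely many manifolds. These examples leave the general question open:
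\begin{quote}
Given a finite group $G$, which subsets of $Wh(G)$ are inertial sets?
\end{quote}
We answer it in dimensions $n\geqslant37$. The answer has three ingredients.\smallskip

First, $I(M)$ is an orbit. The group $\Aff(G)=Wh(G)\rtimes\Out(G)$ acts on $Wh(G)$ by $(\tau,\alpha)\cdot\sigma=\tau+\alpha_*\sigma$. We call $\alpha$ the {\em linear part} of $(\tau,\alpha)$ and identify $Wh(G)$ with the subgroup of translations. Put
$$B(M)=\{(\tau,\alpha)\,|\,\text{some homeomorphism $M\to M_\tau$ induces $\alpha$}\}.$$
This is a subgroup of $\Aff(G)$. Its orbits correspond to the homeomorphism types of manifolds $h$-cobordant to $M$, and $I(M)$ is the orbit of $0$.

Second, some $h$-cobordisms, such as doubles, are inertial for every $M$. Define the {\em type} $w\in H^2(G;\Z/2)\cup\{\infty\}$ of $M$ to be $\infty$ if $w_2(\widetilde M)\ne0$, and otherwise the class which pulls back to $w_2(M)$. The group $\Out(G)$ acts on the types, fixing $\infty$. Let $U_n(G,w)\subset Wh(G)$ be the group of translations common to the groups $B(M)$ of all $n$-manifolds of type $w$.

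Third, the reduced norm identifies $Wh(G)\otimes\Q$ with $\OO^\times\otimes\Q$, where $\OO$ is the ring of integers in the center of $\Q G$. That center is a product of subfields of the cyclotomic field $\Q(\zeta)$, $\zeta=e^{2\pi i/|G|}$. Hence $\GG=\mathrm{Gal}(\Q(\zeta)/\Q)$ acts on $Wh(G)\otimes\Q$. We call a subgroup $\Gamma\subset\Aff(G)$ {\em Galois stable} if its translations span a $\GG$-invariant subspace.

\begin{thm}\label{thm:main}
Let $G$ be a finite group, $w$ a type and $n\geqslant37$. A subgroup $\Gamma\subset\Aff(G)$ equals $B(M)$ for some closed orientable $n$-manifold $M$ with fundamental group $G$ and type $w$ if and only if
\begin{enumerate}
\item[(i)] the linear parts of its elements fix $w$,
\item[(ii)] it contains $U_n(G,w)$, and
\item[(iii)] it is Galois stable.
\end{enumerate}
Thus the inertial sets are exactly the orbits of $0$ under such groups. The three conditions are necessary for all $n\geqslant5$.
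\end{thm}

Condition (iii) holds even though the Galois action need not be induced by maps of $M$, or by automorphisms of $G$. It implies, for instance, that no such manifold with fundamental group $\Z/7$ has an infinite cyclic inertial set. The group in (ii) is close to
$$A_n(G)=\{\tau\in Wh(G)\,|\,\tau=(-1)^n\bar\tau\}.$$

\begin{thm}\label{thm:U}
For $n\geqslant37$ we have $U_n(G,w)\subset A_n(G)$, and $A_n(G)/U_n(G,w)$ is a quotient of the elementary abelian $2$-group $\ker(L^s_{n+1}(G)\to L^h_{n+1}(G))$. In particular, $U_n(G,w)=A_n(G)$ if $G$ is cyclic, if $G$ has odd order, or if $n$ is odd and $Wh(G)$ has no $2$-torsion.
\end{thm}

Theorem \ref{thm:main} rests on the solution of an older problem in simple homotopy theory: which torsions are realized by the self-equivalences of a finite complex? (See \cite[\S24]{cohen}, and \cite{NNP} for recent calculations.) For a finite connected complex $X$ with fundamental group $G$, let $T(X)\subset\Aff(G)$ be the group of pairs $(-\tau(f),f_*)$, where $f$ runs through the self-homotopy equivalences of $X$. The sign is chosen to match $B(M)$.

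\begin{thm}\label{thm:cx}
Let $G$ be finite. A subgroup of $\Aff(G)$ equals $T(X)$ for some finite complex $X$ with fundamental group $G$ if and only if it is Galois stable. One can always take $\dim X\leqslant18$.
\end{thm}

For smooth $M$, define $\Bd(M)\subset B(M)$ using smooth $h$-cobordisms and diffeomorphisms. Lemma 8.1 of \cite{JK} asserted that a smooth $h$-cobordism with homeomorphic ends of dimension $\geqslant5$ has diffeomorphic ends. Its proof was withdrawn in \cite{JK2}, where the assertion became Question 5.1. The next theorem gives a negative answer.

\begin{thm}\label{thm:diff}
If $M$ is smooth of dimension $\geqslant5$, then $\Bd(M)$ has finite index in $B(M)$. Conversely, let $n\geqslant37$, let $\Gamma$ satisfy {\rm(i)--(iii)}, and let $\Gamma'\subset\Gamma$ be any subgroup of finite index containing $U_n(G,w)$. Then there is a smooth $n$-manifold $M$ of type $w$ with $B(M)=\Gamma$ and $\Bd(M)=\Gamma'$.
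\end{thm}

Galois stability is deduced in Section \ref{sec:galois} from the arithmeticity theorems of Sullivan \cite{Su} and Triantafillou \cite{Tr}. The key point, that rational Whitehead torsion is a homomorphism of algebraic groups, is due to Bustamante, Krannich and Kupers \cite{BKK}. Most of our work goes into the converse. Sullivan used tensors to realize arithmetic groups by self-equivalences up to commensurability. We need to realize a group exactly, and to control torsions in $SK_1(\Z G)$, which rational homotopy theory does not see. This is done in Sections \ref{sec:algebra} and \ref{sec:cx}. In Section \ref{sec:main} we pass to boundaries of thickenings, as Hausmann did \cite{H75,H80}. A cut-and-paste argument shows that any additional inertia created in this step is shared by all manifolds of the same type.

\section{General remarks on inertial sets}\label{sec:general}

From now on $G$ is finite. Manifolds called $M$ or $M'$ are closed, connected, orientable and of dimension $n\geqslant5$. Fundamental groups come with an identification with $G$, up to inner automorphisms. We use the conventions of \cite{cohen}, so that $\tau(fg)=\tau(f)+f_*\tau(g)$, and a chain isomorphism $(f_i)$ of based complexes has torsion $\sum(-1)^i[f_i]$.

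Let $(W_\tau;M,M_\tau)$ be the $h$-cobordism with torsion $\tau$. A retraction of $W_\tau$ onto $M$ restricts to a homotopy equivalence $h_\tau:M_\tau\to M$, which we use to identify $\pi_1(M_\tau)$ with $G$. By Milnor's duality theorem \cite[\S10]{mwt}, the inclusion $M_\tau\subset W_\tau$ has torsion $(-1)^n\bar\tau$. Therefore
\begin{equation}\label{eq:h}
\tau(h_\tau)=-\tau+(-1)^n\bar\tau.
\end{equation}
The group $Wh(G)$ is finitely generated, its torsion subgroup is $SK_1(\Z G)$, and the involution is trivial on $Wh(G)\otimes\Q$. See \cite{oliver} for these facts and for the reduced norm.

\begin{lm}\label{lm:orbit}
$B(M)$ is a subgroup of $\Aff(G)$. There is a homeomorphism $M_\sigma\to M_\tau$ inducing $\alpha$ if and only if $(\tau-\alpha_*\sigma,\alpha)\in B(M)$. The same holds in the smooth category.
\end{lm}

\begin{proof}
Stacking $h$-cobordisms adds torsions, so $(M_\sigma)_\rho=M_{\sigma+\rho}$. By uniqueness of $h$-cobordisms, a homeomorphism $M_\sigma\to M_\tau$ inducing $\alpha$ gives homeomorphisms $M_{\sigma+\rho}\to M_{\tau+\alpha_*\rho}$ inducing $\alpha$, for all $\rho$. The second claim follows by taking $\rho=\mp\sigma$, and the first by composing and inverting these homeomorphisms.
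\end{proof}

\begin{lm}\label{lm:roth}
There is a surjection $A_n(G)\to\ker(L^s_{n+1}(G)\to L^h_{n+1}(G))$, vanishing on the elements $\sigma+(-1)^n\bar\sigma$, whose kernel lies in $B(M)$ for every $M$, and in $\Bd(M)$ for every smooth $M$.
\end{lm}

\begin{proof}
The map is the one in the Rothenberg exact sequence \cite{Sh}, which has the following standard interpretation (cf. \cite[\S6]{JK2}). If $\tau\in A_n(G)$, then $h_\tau$ is simple by (\ref{eq:h}). So $W_\tau\to M\times[0,1]$ is a normal cobordism between the simple equivalences $\mathrm{id}_M$ and $h_\tau$, and the image of $\tau$ is its simple surgery obstruction. If this vanishes, $h_\tau$ is $s$-cobordant to the identity, hence homotopic to a homeomorphism (a diffeomorphism in the smooth case).
\end{proof}

\section{Galois stability}\label{sec:galois}

Let $X$ be a finite complex with fundamental group $G$, and $c\subset H^*(X;\Q)$ a finite set. Denote by $E(X,c)$ the group of based homotopy classes of self-equivalences which induce the identity on $G$ and fix each element of $c$. On this group $\tau$ is a homomorphism.

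\begin{prop}\label{prop:galois}
The subspace of $Wh(G)\otimes\Q$ spanned by $\tau(E(X,c))$ is $\GG$-invariant. In particular, $T(X)$ is Galois stable.
\end{prop}

\begin{proof}
We use Triantafillou's theorem \cite{Tr}, in the form explained in the proof of \cite[Proposition 2.1]{BKK}. There is a linear algebraic group $\mathbf E$ over $\Q$, acting algebraically and $G$-linearly on $H_*(\widetilde X;\Q)$, such that $E(X,c)$ acts through a homomorphism onto an arithmetic subgroup of $\mathbf E(\Q)$.

Let $\mathbf Z$ be the algebraic torus of units of the center of $\Q G$. The alternating product of the reduced norms on the $\Q G$-modules $H_i(\widetilde X;\Q)$ is an algebraic homomorphism $\delta:\mathbf E\to\mathbf Z$. Since $\Q G$ is semisimple, torsion over $\Q G$ can be computed on homology. Thus $\delta(f)$ represents $\tau(f)$ in $\OO^\times\otimes\Q$. Put $\mathbf D=\delta(\mathbf E)$. A surjection of algebraic $\Q$-groups takes arithmetic subgroups to arithmetic subgroups \cite[Theorem 4.1]{PR}, so our subspace is spanned by $\mathbf D(\Q)\cap\OO^\times$.

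As a closed subgroup of a torus, $\mathbf D$ is an intersection of kernels of characters. The characters of $\mathbf Z$ are the monomials $\prod\chi^{m_\chi}$ in the algebra homomorphisms $\chi$ from the center of $\Q G$ to $\Q(\zeta)$. Because $\GG$ is abelian, $\chi(\gamma x)=\gamma\chi(x)$ for all $\gamma\in\GG$ and $x\in\mathbf Z(\Q)$. A character which is trivial on $x$ is therefore trivial on $\gamma x$. Hence $\GG$ preserves $\mathbf D(\Q)\cap\OO^\times$.
\end{proof}

The next result determines the translations in $B(M)$ up to finite index, for any given $M$.

\begin{prop}\label{prop:span}
If $n$ is even, the translations in $B(M)$ span $Wh(G)\otimes\Q$. If $n$ is odd, they span the same subspace as $\tau(E(M,c))$, where $c$ consists of an orientation class and the rational Pontryagin classes. In both cases $B(M)$ is Galois stable.
\end{prop}

\begin{proof}
The even case follows from Lemma \ref{lm:roth}, since $\sigma+\bar\sigma=2\sigma$ rationally. Let $n$ be odd and write $E=E(M,c)$. If $f:M\to M_\tau$ is a homeomorphism inducing the identity on $G$, then $(h_\tau f)^2$ represents an element of $E$. By (\ref{eq:h}) its torsion is rationally $-4\tau$. This gives one inclusion.

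For the other, let $E$ act by composition on the topological structure set $\mathcal S^h(M)$. We claim that the orbit $\{[M,g]\,|\,g\in E\}$ of the identity is finite. The map $[M,G/TOP]\to\bigoplus H^{4i}(M;\Q)$ given by $L$-classes is finite-to-one, so these structures have only finitely many normal invariants. Two of them with the same normal invariant differ by the action of some $x\in L^h_{n+1}(G)$. Both have the same $\rho$-invariant, namely that of $M$, so the multisignature of $x$ is a multiple of the regular representation \cite[14B]{Wall}. The subgroup $L_{n+1}(1)$ has finite index in the group of such $x$ \cite[13A]{Wall}, and it acts trivially. This proves the claim.

Hence each $g\in E$ has a power $g^k$, $k>0$, with $[M,g^k]=[M,\mathrm{id}]$. This means that $g^k\simeq h_\tau f$ for some $\tau$ and some homeomorphism $f:M\to M_\tau$. Then $(\tau,1)\in B(M)$, and $k\tau(g)=-2\tau$ rationally. The last assertion now follows from Proposition \ref{prop:galois}.
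\end{proof}

\section{Two algebraic lemmas}\label{sec:algebra}

Fix a Galois stable group $\Gamma$. We first lift it to a group of matrices defined by polynomial equations and congruences, and then encode that group in a ring.

Let $F\ne0$ be a free left $\Z G$-module with a finite basis. An additive automorphism $h$ of $F$ is {\em semilinear} if $h(gv)=\alpha(g)h(v)$ for some, necessarily unique, $\alpha\in\Aut(G)$. The images of the basis vectors form an invertible matrix over $\Z G$, with class $[h]\in Wh(G)$. The rule $h\mapsto([h],\alpha)$ is a homomorphism to $\Aff(G)$. Its kernel contains $-1$ and the multiplications by elements of $G$.

\begin{lm}\label{lm:H}
There are such a module $F$ and a finitely generated group $H\supset G$ of semilinear automorphisms of $F$, with image $\Gamma$ in $\Aff(G)$, having the following properties.
\begin{enumerate}
\item[(a)] If the integer $q$ is sufficiently divisible, every element of $\Aut_\Z(F)$ which lies in the Zariski closure of $H$ and is congruent modulo $q$ to an element of $H$ belongs to $H$.
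\item[(b)] Every subgroup of finite index in $H$ contains the kernel of $H\to\Aut(F/qF)$ for some $q$.
\end{enumerate}
\end{lm}

\begin{proof}
Choose a finite nonempty set of matrices $u_i\in GL_{d_i}(\Z G)$ whose classes generate $Wh(G)$. For each $i$ and each $\alpha\in\Aut(G)$, let $F_{i,\alpha}$ be a copy of $(\Z G)^{d_i}$ with the endomorphism given by the matrix $\alpha(u_i)$. Set
$$F=\bigoplus_{i,\alpha}F_{i,\alpha},\qquad R=\prod_{i,\alpha}\Z[\alpha(u_i)^{\pm1}]\subset\End_{\Z G}(F).$$
The ring $R$ is commutative. Let $\beta\in\Aut(G)$ act on $F$ by sending $F_{i,\alpha}$ to $F_{i,\beta\alpha}$ and applying $\beta$ to the coordinates. This action normalizes $R^\times$ and $G$. The group generated by $R^\times$, $G$ and $\Aut(G)$ therefore contains $R^\times$ with finite index, and it maps onto $\Aff(G)$. Let $H$ be the preimage of $\Gamma$ in this group. It is virtually abelian, and finitely generated because abelian groups of integer matrices are.

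We show that $H$ has finite index in the group of integer points of its Zariski closure. Write $S=\Gamma\cap Wh(G)$ and $\mathcal U=\Z[\zeta]^\times\otimes\Q$. Embedding the center of $\Q G$ in $\Q(\zeta)^t$, one field at a time, makes $S\otimes\Q$ a $\Q\GG$-submodule of $\mathcal U^t$. By semisimplicity it is the kernel of an endomorphism of $\mathcal U^t$. By Minkowski's unit theorem $\mathcal U$ is a cyclic module over the commutative ring $\Q\GG$. So this endomorphism is a matrix over $\Q\GG$, and we may take its entries in $\Z\GG$. Such a matrix defines an algebraic endomorphism $\kappa$ of the torus of units of $\Q(\zeta)^t$. After raising $\kappa$ to a power which kills the roots of unity, we have for $x\in R^\times$
$$\kappa(\Nrd x)=1\iff [x]\text{ has finite order in }Wh(G)/S.$$

Let $\mathbf K$ be the kernel of $\kappa\circ\Nrd$ in the algebraic group of units of $R\otimes\Q$. By the equivalence above, $H\cap R^\times$ has finite index in $\mathbf K\cap R^\times$. Unit groups of orders in $R\otimes\Q$ are commensurable, so it also has finite index in $\mathbf K\cap\Aut_\Z(F)$. The Zariski closure of $H$ lies in finitely many cosets $h\mathbf K$ with $h\in H$, and the assertion follows.

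Finally, every virtually solvable group of integer matrices is closed in the congruence topology. This is a consequence of Chevalley's theorem on units; see \cite[Chapter 4, Theorem 5]{Se}. Applied to $H$, it gives a modulus which separates $H$ from each of its finitely many other cosets among the integer points of its closure. This is (a). Applied to a subgroup of finite index in $H$, it gives (b) in the same way.
\end{proof}

Fix $q$ as in (a), and let $\Delta$ be the image of $H$ in $\Aut(F/qF)$. The next lemma is an integral version of Chevalley's description of algebraic groups as stabilizers of subspaces; compare also \cite{BG}. The prime $\ell$ and the statements about $\Lambda_k$ will only be used in Section \ref{sec:diff}.

\begin{lm}\label{lm:ring}
For any prime $\ell$ there is a graded ring $\Lambda=\Z\oplus\m$, with $\m=\Lambda_1\oplus\dots\oplus\Lambda_k$ finitely generated as an abelian group, on which $H$ acts by graded ring automorphisms, such that:
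\begin{enumerate}
\item[(a)] As $H$-modules, $F$ is a summand of $\Lambda_1$ and $(\Z/\ell)[\Delta]$ is a summand of $\Lambda_k$.
\item[(b)] Suppose $\psi_1,\psi_2,\psi_3$ are additive automorphisms of $\Lambda$ satisfying $\psi_1(x)\psi_2(y)=\psi_3(xy)$ for all $x,y$. Then there is an $h\in H$ such that $\psi_2\equiv\pm h$ modulo $\m^2$ on $\Lambda_1$, and $\psi_2=\pm h$ on $\Lambda_k$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $H$ act on the lattice $P=F\oplus\Z[\Delta]$. Choose $e\geqslant1$ such that the Zariski closure of $H$ in $\Aut(P\otimes\Q)$ is defined by polynomials of degree $\leqslant e$ in the matrix entries. Let $\Aut(P)$ act on
$$D=\bigoplus_{j=0}^e\End(P)^{\otimes j}$$
by left multiplication in each factor. Put $\nu(x)=(1,x,x^{\otimes2},\dots,x^{\otimes e})$, and let $J_0\subset D$ be the subgroup generated by $\nu(H)$.

We claim that the stabilizer of $J_0$ in $\Aut(P)$ is $H$. It certainly contains $H$. If $x$ preserves $J_0$, then $\nu(x)=x\nu(1)=\sum n_h\nu(h)$ with $n_h\in\Z$. So every polynomial of degree $\leqslant e$ which vanishes on $H$ vanishes at $x$. Hence $x=(x_F,\delta)$, with $x_F$ in the Zariski closure of $H$ on $F$ and $\delta\in\Delta$. Now consider the equation $x=\sum n_hh$. On $\Z[\Delta]$ it says that the $n_h$ sum to $1$ over the fiber of $H\to\Delta$ above $\delta$, and to $0$ over every other fiber. On $F/qF$ it then says that $x_F$ reduces to $\delta$. By Lemma \ref{lm:H}(a), $x_F\in H$, and so $x\in H$.

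Next put $P^+=P\oplus\Z$, with $\Aut(P)$ acting trivially on $\Z$. The module $(P^+)^{\otimes m}$ is the sum over $j$ of $\binom mj$ copies of $P^{\otimes j}$. Also $D\oplus P$ is a sum of tensor powers of $P$, in which $P^{\otimes0}$ occurs once. So for large $m$ we can regard $D\oplus P$ as an $\Aut(P)$-summand of $(P^+)^{\otimes m}$. With $k=m+2$, set
$$J=(J_0\oplus\ell P)\otimes P\otimes\Z\subset(P^+)^{\otimes k}.$$
An automorphism of $P^+$ which preserves $J$ preserves the rational span of each of the three factors. After a change of sign it therefore lies in $\Aut(P)$, and then it preserves $J_0$. Thus the stabilizer of $J$ in $\Aut(P^+)$ is $\pm H$.

Let $\Lambda$ be the tensor ring on $P^+$ modulo $J$ and all tensors of degree $>k$. Then $\Lambda_1=P^+$, and $\Lambda_k$ has the summand $(P/\ell P)\otimes P$. This in turn has as a summand the free $(\Z/\ell)[\Delta]$-module $(\Z/\ell)[\Delta\times\Delta]$, which proves (a).

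For (b), put $a=\psi_1(1)$ and $b=\psi_2(1)$, so that $\psi_3(x)=\psi_1(x)b=a\psi_2(x)$. As $\psi_3$ is onto, $a$ and $b$ lie in $\pm1+\m$, hence are units. The map
$$\theta(x)=a^{-1}\psi_1(x)=\psi_2(x)b^{-1}=a^{-1}\psi_3(x)b^{-1}$$
is then a ring automorphism. It preserves $\m$, the set of nilpotent elements, and induces an automorphism $\theta_1$ of $\m/\m^2=P^+$. On $\m^k=(P^+)^{\otimes k}/J$ it is induced by $\theta_1^{\otimes k}$. So $\theta_1$ preserves $J$, and $\theta_1=\pm h$ with $h\in H$. Now (b) follows from $\psi_2(x)=\theta(x)b$.
\end{proof}

\section{Proof of Theorem \ref{thm:cx}}\label{sec:cx}

One direction is Proposition \ref{prop:galois}. For the other we build a complex $Y$ whose Whitehead products are given by the multiplication in $\Lambda$. Its self-equivalences may have many torsions, but all of these cancel in $Y\times S^{11}$. We then attach cells indexed by a basis of $F$, and these alone contribute to the torsion. We need the following result of Whitehead \cite{Wh}.

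\begin{lm}\label{lm:wh}
Let $Y$ be a finite connected complex of dimension $\leqslant m$, where $m\geqslant2$, and let $g:Y\to Y$ be a based map inducing isomorphisms on $\pi_i$ for $i<m$. For all large $k$ there is a based self-equivalence of $Y\vee\bigvee_kS^m$ which is homotopic to $g$ after restricting to $Y$ and collapsing the spheres.
\end{lm}

\begin{proof}
Extend $g$ to an $m$-connected map $g':Y\vee\bigvee_kS^m\to Y$, which then has a homotopy section. The kernel of $g'$ on $\pi_m$ is the only homology of the algebraic mapping cone of $\tilde g'$, and it lies in the top degree. So it is stably free, and free once we add more spheres. Its rank is $k$ by Euler characteristics. The section together with a basis of the kernel defines a self-equivalence of $Y\vee\bigvee_kS^m$, whose inverse is as required.
\end{proof}

For later use we keep track of a type $w$. By Lemma \ref{lm:wh} there is a finite $2$-complex $K_0$ with fundamental group $G$ on which every automorphism of $G$ is induced by a self-equivalence. If $w\ne\infty$, let $K=K_0$ and let $\omega\in H^2(K;\Z/2)$ be the pull-back of $w$. If $w=\infty$, let $K=K_0\vee S^2$ and let $\omega$ be dual to the new sphere. In either case every automorphism fixing $w$ is induced by a based self-equivalence of $K$ fixing $\omega$. Theorem \ref{thm:cx} follows from the case $w=0$ of the next statement.

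\begin{prop}\label{prop:X}
Let $\Gamma$ be Galois stable, with linear parts fixing $w$. There is a finite complex $X$ of dimension $\leqslant18$, with $2$-skeleton $K$ and a retraction $r:X\to K$, such that $T(X)=\Gamma$. Each element of $\Gamma$ is realized by a self-equivalence which fixes $r^*\omega$.
\end{prop}

\begin{proof}
{\em The construction.} Take $F$, $H$ and $\Lambda$ from Section \ref{sec:algebra}, and let $\Phi$ be the homotopy fiber of the cup product map
\begin{align*}
K(\Lambda,3)\times K(\Lambda,4)\times K(\Z,5)&\to K(\Lambda,7)\times K(\Lambda,9),\\
(x,y,z)&\mapsto(xy,yz).
\end{align*}
We use the simplicial abelian groups $\Lambda\otimes\widetilde\Z[S^i]$ as models, with $S^7=S^3\wedge S^4$ and $S^9=S^4\wedge S^5$. The construction is then functorial in the ring, so $H$ acts on $\Phi$, fixing the base point. The nonzero homotopy groups of $\Phi$ are
$$\pi_3=\pi_4=\pi_6=\pi_8=\Lambda,\qquad \pi_5=\Z z.$$
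The $k$-invariants determine the Whitehead products. Up to fixed signs,
\begin{equation}\label{eq:wp}
[x,y]=xy\in\pi_6,\qquad [y,z]=y\in\pi_8\qquad(x\in\pi_3,\ y\in\pi_4).
\end{equation}

Since $G\subset H$, we can form the bundle $Q=\widetilde K\times_G\Phi$ over $K$. It has a section, and $\pi_i(Q)=\pi_i(K)\oplus\pi_i(\Phi)$ for $i\geqslant2$. These groups are finitely generated and the section is $2$-connected. So up to homotopy $Q$ is a complex with finite skeleta and $2$-skeleton $K$.

Choose finitely many generators of $H$. If such a generator $h$ is $\alpha$-semilinear, choose a based self-equivalence of $K$ which induces $\alpha$ and fixes $\omega$. The product of its lift to $\widetilde K$ with $h:\Phi\to\Phi$ descends to a self-equivalence $g_h$ of $Q$. By Lemma \ref{lm:wh}, wedging enough $7$-spheres onto the $7$-skeleton of $Q$ gives a complex $Y$ with self-equivalences $f_h$ which agree with the $g_h$ on homotopy and cohomology in degrees $\leqslant6$.

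Regard $F\subset\Lambda=\pi_4(\Phi)$ as a submodule of $\pi_4(Y)$, and $z$ as an element of $\pi_5(Y)$. As $z$ is $G$-invariant, the map
$$\partial:F\to\pi_8(Y),\qquad\partial v=[v,z],$$
is $\Z G$-linear. Let $X$ be obtained from $Y\times S^{11}$ by attaching $9$-cells to $Y=Y\times\{*\}$ along the images under $\partial$ of the basis of $F$. The map $Y\times S^{11}\to Y\to Q\to K$ kills $z$, so it extends to a retraction $r:X\to K$.\smallskip

{\em The torsion of a self-equivalence.} With $C=C_*(\widetilde Y)$ we have
\begin{equation}\label{eq:chains}
C_*(\widetilde X)=C\oplus F[9]\oplus C[11],
\end{equation}
where the three summands lie in degrees $\leqslant7$, $9$ and $\geqslant11$. A cellular based self-equivalence $f$ of $X$ therefore induces a diagonal chain map $(f_Y,f_F,f')$.

Let $s$ generate $H^{11}(X;\Z)\cong\Z$, so that $f^*s=\pm s$. Cap product with $s$ is a chain map $C_*(\widetilde X)\to C_{*-11}(\widetilde X)$, well defined and natural up to $\Z G$-chain homotopy. Its component from the third summand to the first is the identity, up to sign. Naturality gives
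\begin{equation}\label{eq:cap}
f'\simeq\pm f_Y.
\end{equation}
As $11$ is odd, the contributions of these two maps to the torsion cancel, and
\begin{equation}\label{eq:tors}
-\tau(f)=[f_F].
\end{equation}

{\em The inclusion $\Gamma\subset T(X)$.} For a generator $h$ and $v\in F$ we have $(f_h)_*\partial v=[hv,z]=\partial(hv)$. Hence $f_h\times\mathrm{id}$ extends over the $9$-cells to a map $f:X\to X$ with $f_F=h$. By (\ref{eq:chains}) it is a homotopy equivalence, and it fixes $r^*\omega$. By (\ref{eq:tors}), $(-\tau(f),f_*)$ is the image of $h$ in $\Aff(G)$. These images generate $\Gamma$.\smallskip

{\em The inclusion $T(X)\subset\Gamma$.} Let $f$ be any cellular based self-equivalence. It maps each of the skeleta $K$ and $Y$ into itself, and it is bijective on $\pi_i(Y)=\pi_i(X)$ for $i\leqslant6$. The map $\widetilde Y\to\widetilde K\times\Phi\to\Phi$ induces homomorphisms $p:\pi_i(Y)\to\pi_i(\Phi)$, $i\geqslant2$, which respect Whitehead products. For $i\leqslant6$ they are onto with kernel $\pi_i(K)$. In this range $f$ therefore induces surjective, hence bijective, endomorphisms of the finitely generated groups $\pi_i(\Phi)$.

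On $\pi_5(\Phi)$ this automorphism is $\pm1$. Denote those in degrees $3,4,6$ by $\psi_1,\psi_2,\psi_3$. By (\ref{eq:wp}) they satisfy the hypothesis of Lemma \ref{lm:ring}(b); let $h\in H$ be the element it provides. Applying $p$ to the equation $\partial f_F(v)=f_*\partial v$, and using (\ref{eq:wp}) again, we find $f_F=\pm\psi_2|F$. In particular $\psi_2(F)\subset\Lambda_1$, so $f_F=\pm h$. Since $f_F$ is $f_*$-semilinear, (\ref{eq:tors}) shows that $(-\tau(f),f_*)$ is the image of $h$, which lies in $\Gamma$.
\end{proof}

\section{Thickenings and proof of Theorems \ref{thm:main} and \ref{thm:U}}\label{sec:main}

The conditions in Theorem \ref{thm:main} are necessary for all $n\geqslant5$: (i) because $w_2$ is a homotopy invariant, (ii) by definition, and (iii) by Proposition \ref{prop:span}.

For the converse, let $n\geqslant37$. A {\em thickening} of a finite complex $X$ is a compact smooth manifold $N$ with $\pi_1(\partial N)\cong\pi_1(N)$, together with a simple homotopy equivalence $X\to N$. We use Wall's classification \cite[Proposition 5.1]{Wth}. In dimensions $\geqslant\max(6,2\dim X+1)$, every stable vector bundle on $X$ is the stable tangent bundle of a thickening. Moreover, a simple homotopy equivalence between two such thickenings which preserves the stable tangent bundle is homotopic to a diffeomorphism.

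Let $\Gamma$ satisfy (i) and (iii), and take $X$ from Proposition \ref{prop:X}. Choose a complex line bundle $\eta$ on the $2$-complex $K$ with $w_2(\eta)=\omega$. It represents the only stable orientable real bundle on $K$ with this $w_2$. Let $\xi$ be the stable real bundle $r^*\eta$. Since $r^*$ is bijective on $H^2$, every complex line bundle on $X$ is pulled back from $K$. It follows that a self-equivalence which fixes $r^*\omega$ preserves $\xi$.

Let $N$ be the $(n+1)$-dimensional thickening of $X$ with stable tangent bundle $\xi$, and put $M=\partial N$. By duality, the inclusion $j:M\to N\simeq X$ is $(n-18)$-connected, hence $19$-connected. So $M$ has type $w$, and there is an $18$-connected map $i:X\to M$ with $ji\simeq\mathrm{id}$. Write $N_\tau=N\cup_MW_\tau$. Its boundary is $M_\tau$, and the inclusion $\iota:N\to N_\tau$ has torsion $\tau$.

\begin{lm}\label{lm:lower}
If a self-equivalence $\varphi$ of $X$ preserves the stable tangent bundle of $N$, then $(-\tau(\varphi),\varphi_*)\in\Bd(M)$. In particular $\Gamma\subset B(M)$.
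\end{lm}

\begin{proof}
For $\tau=-\tau(\varphi)$, the map $\iota\varphi:N\to N_\tau$ is simple and preserves the stable tangent bundle. It is thus homotopic to a diffeomorphism, which we restrict to the boundary.
\end{proof}

Conversely, let $f:M\to M_\tau$ be a homeomorphism inducing $\alpha$. The map
\begin{equation}\label{eq:phi}
\varphi=j\,h_\tau f\,i:X\to X
\end{equation}
is bijective on $\pi_k$ for $k\leqslant18$, so it is a homotopy equivalence, and it induces $\alpha$. We have
\begin{equation}\label{eq:sigma}
(\tau,\alpha)=(-\tau(\varphi),\alpha)\cdot(\sigma,1),\qquad\sigma=\alpha_*^{-1}(\tau+\tau(\varphi)).
\end{equation}
The homeomorphism $f$ need not extend over $N$, and $\sigma$ need not vanish. However, $f$ can be transplanted to every other manifold of type $w$.

\begin{lm}\label{lm:upper}
$\sigma\in U_n(G,w)\cap A_n(G)$.
\end{lm}

\begin{proof}
Let $M'$ be any $n$-manifold of type $w$. There is a map $K\to M'$ which induces the identity on $G$ and pulls $w_2(M')$ back to $\omega$. For $w\ne\infty$ the second condition is automatic. For $w=\infty$ it can be arranged by altering the map on $2$-cells by a sphere on which $w_2$ is nonzero.

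Deform this map into the union of the handles of index $\leqslant2$ in a handle decomposition of $M'$. That union is smoothable \cite{KiSi}, and its stable tangent bundle pulls back to $\eta$. Composing with $r$ and using general position, we embed a simplicial model of $X$ in the smooth part of $M'\times(0,1)$. A regular neighborhood is a thickening with stable tangent bundle $\xi$. So we obtain an embedding $N\subset M'\times(0,1)$ inducing the identity on $G$. Put
$$Z=(M'\times[0,1])-\operatorname{int}N,\qquad V=Z\cup_fN_\tau.$$
Then $V$ is a cobordism from $M'$ to $M'$. By van Kampen's theorem, both ends, $Z$ and $V$ all have the same fundamental group.

Let $j':M_\tau\to N_\tau$ be the inclusion. By (\ref{eq:phi}), the two maps $j'f$ and $\iota\varphi j$ from $M$ to $N_\tau$ become homotopic after composition with $i$. On chains of universal covers, their difference therefore factors up to homotopy through the mapping cone of $i$. This cone is equivalent to a free complex in degrees $\geqslant19$, while $C_*(\widetilde N_\tau)$ is equivalent to a complex in degrees $\leqslant18$. Hence the two chain maps are homotopic.

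The chain complexes of $\widetilde M'\times[0,1]$ and $\widetilde V$ are the homotopy pushouts of
$$C_*(\widetilde Z)\leftarrow C_*(\widetilde M)\xrightarrow{\,j\,}C_*(\widetilde N)
\quad\text{and}\quad
C_*(\widetilde Z)\leftarrow C_*(\widetilde M)\xrightarrow{j'f}C_*(\widetilde N_\tau).$$
The chain homotopy gives a chain equivalence between them which is the identity on $C_*(\widetilde Z)$ and $\iota\varphi$ on $C_*(\widetilde N)$. By the sum theorem its torsion is that of $\iota\varphi$, which is $\tau+\tau(\varphi)$. The gluing identifies $\pi_1(N_\tau)$ with $\pi_1(Z)=G$ by $\alpha^{-1}$, so in $V$ this torsion equals $\sigma$.

Each end of $M'\times[0,1]$ lies in $Z$, and its inclusion in $M'\times[0,1]$ is simple. Therefore $V$ is an $h$-cobordism, and the inclusions of {\em both} ends have torsion $\sigma$. Thus $(\sigma,1)\in B(M')$, and the duality theorem gives $\sigma=(-1)^n\bar\sigma$.
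\end{proof}

If $\Gamma$ also satisfies (ii), then both factors in (\ref{eq:sigma}) belong to $\Gamma=T(X)$. Together with Lemma \ref{lm:lower} this gives $B(M)=\Gamma$, and Theorem \ref{thm:main} is proved.\qed\smallskip

To prove Theorem \ref{thm:U}, apply the construction to the trivial group $\Gamma$. Then (\ref{eq:sigma}) and Lemma \ref{lm:upper} give $U_n(G,w)\subset B(M)\subset A_n(G)$, and Lemma \ref{lm:roth} bounds the quotient. It remains to see that $L^s_{n+1}(G)\to L^h_{n+1}(G)$ is injective in the cases listed.

Suppose $n$ is odd and $Wh(G)$ has no $2$-torsion. Then $A_n(G)$ is finite of odd order, so each of its elements has the form $\sigma-\bar\sigma$, and Lemma \ref{lm:roth} applies. This includes cyclic groups and groups of odd order \cite{oliver}. Now let $n$ be even. If $G$ has odd order, then $L^s_{n+1}(G)=0$ \cite{Bak}. If $G$ is cyclic of even order, then $L^s_{n+1}(G)$ is $0$ or $\Z/2$, and it injects into $L^s_{n+1}(\Z/2)=L^h_{n+1}(\Z/2)$ \cite{WVI}.\qed

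\begin{cor}
For $n\geqslant37$, a subgroup $S\subset Wh(G)$ is the inertial set of an $n$-manifold of type $w$ if and only if $S\supset U_n(G,w)$ and $S\otimes\Q$ is $\GG$-invariant. In particular, $U_n(G,w)$ is itself an inertial set, and the smallest one.
\end{cor}

\begin{proof}
For sufficiency take $\Gamma=S$. Conversely, $I(M)$ is a finite union of cosets of $B(M)\cap Wh(G)$, including the trivial coset. If $I(M)$ is a subgroup, it therefore spans the same subspace as $B(M)\cap Wh(G)$.
\end{proof}

\begin{ex}
Let $n\geqslant37$ be odd, so that $U_n(G,w)\subset SK_1(\Z G)$. If $SK_1(\Z G)=0$, some $n$-manifold with fundamental group $G$ has no nontrivial inertial $h$-cobordism. This extends Milnor's phenomenon for lens spaces to all such groups. If $Wh(G)$ is infinite, let $\Gamma$ be a subgroup of index $k$ in $Wh(G)$ containing $SK_1(\Z G)$. We obtain $h$-cobordism classes with exactly $k$ homeomorphism types, for every $k\geqslant1$.
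\end{ex}

\begin{ex}
We have $Wh(\Z/5)=\Z$, with $\Out(\Z/5)$ acting through $\pm1$. In odd dimensions $\geqslant37$ the inertial sets are therefore exactly the sets $d\Z\cup(a+d\Z)$ with $a,d\in\Z$. For instance, every two-element set $\{0,a\}$ occurs.

In contrast, $Wh(\Z/7)\otimes\Q=\Q^2$ is an irreducible $\GG$-module. So for every $M$ with fundamental group $\Z/7$, in any dimension $\geqslant5$, either $I(M)$ is finite or only finitely many manifolds are $h$-cobordant to $M$.
\end{ex}

\begin{rem}
We have not determined whether (i)--(iii) suffice for $5\leqslant n\leqslant36$. Nor have we computed the $2$-group $A_n(G)/U_n(G,w)$ for all $G$. It would always vanish by the inclusion $A_n(G)\subset I(M)$ stated in \cite[Corollary 4.10]{HJ}, but nothing in this paper depends on that statement.
\end{rem}

\section{The smooth category and proof of Theorem \ref{thm:diff}}\label{sec:diff}

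Let $M$ be smooth. For each $(\tau,\alpha)\in B(M)$ choose a homeomorphism $f:M\to M_\tau$ inducing $\alpha$, and pull back the smooth structure of $M_\tau$. Up to isotopy $M$ has only finitely many smooth structures \cite{KiSi}. If $(\tau,\alpha)$ and $(\tau',\alpha')$ give isotopic structures, then $f'f^{-1}:M_\tau\to M_{\tau'}$ is isotopic to a diffeomorphism. By Lemma \ref{lm:orbit}, $(\tau',\alpha')(\tau,\alpha)^{-1}\in\Bd(M)$. This proves the first assertion.

For the second we change the smooth structure of $N$. The bundles we use are a variant of Milnor's example in \cite[\S9]{Mic}. Let $\ell=127$, and let $\beta$ denote the Bockstein from $\Z/\ell$ to $\Z$.

\begin{lm}\label{lm:bundle}
On complexes $X$ of dimension $\leqslant18$ one can assign naturally to each $c\in H^{15}(X;\Z/\ell)$ a stable vector bundle $\xi_c$ which is trivial as a stable PL bundle and has $p_4(\xi_c)=\pm7!\,\beta c$.
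\end{lm}

\begin{proof}
The stable stems in degrees $1,\dots,250$ have no $\ell$-torsion. Hence $H^{15}(X;\Z/\ell)=[X,S^{15}\cup_\ell e^{16}]$. Let $\xi_c$ be the pull-back of a generator $\gamma\in\pi_{16}(BO)$ along $X\to S^{15}\cup_\ell e^{16}\to S^{16}$. By Bott's theorem $p_4(\gamma)$ is $7!$ times a generator, which gives the formula.

Localized at $\ell$, we have $\pi_{16}(BPL)\cong\pi_{16}(G/PL)\cong\Z_{(\ell)}$. The cokernel of $\pi_{16}(BO)\to\pi_{16}(BPL)$ is the group $\Theta_{15}$ of homotopy spheres, which has order $2^7\cdot127$ \cite{KM}. So $\gamma$ is divisible by $\ell$ in $\pi_{16}(BPL)$, and it becomes PL trivial on $S^{15}\cup_\ell e^{16}$.
\end{proof}

Now let $\Gamma'\subset\Gamma$ be as in Theorem \ref{thm:diff}, and let $H'\subset H$ be the preimage of $\Gamma'$. Note that $G\subset H'$. We carry out the construction of $X$ with $\ell=127$ and two further choices. We take $q$ so that $H'$ contains the kernel of $H\to\Delta$, using Lemma \ref{lm:H}(b). We also include generators of $H'$ among the generators of $H$.

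Define $\lambda:\Lambda\to\Z/\ell$ by projecting to the summand $(\Z/\ell)[\Delta]$ of $\Lambda_k$ and summing the coefficients over the image of $H'$. If $h\in H'$, then $\lambda h=\lambda$. If $h\notin H'$, then $\lambda h\ne\pm\lambda$ already on this summand. In particular $\lambda$ is $G$-invariant, so
$$\Phi\to K(\Lambda,4)\xrightarrow{\lambda}K(\Z/\ell,4)$$
defines a cohomology class on $Q$, and hence a class $y\in H^4(Y;\Z/\ell)$. Using (\ref{eq:chains}), put $c=y\times s\in H^{15}(X;\Z/\ell)$.

\begin{lm}\label{lm:stab}
The self-equivalences of $X$ which preserve $\xi\oplus\xi_c$ realize exactly the subgroup $\Gamma'$ of $T(X)$.
\end{lm}

\begin{proof}
The self-equivalences constructed in Section \ref{sec:cx} from the generators of $H'$ fix both $r^*\omega$ and $c$. So all of $\Gamma'$ is realized.

Conversely, let $f$ preserve $\xi\oplus\xi_c$, and let $\psi_2$ and $h$ be as in the last step of the proof of Proposition \ref{prop:X}. As $\xi$ is pulled back from a $2$-complex, the $\ell$-primary part of $p_4(\xi\oplus\xi_c)$ is $\pm7!\,\beta y\times s$. By (\ref{eq:cap}) we get $f^*\beta y=\pm\beta y$ in $H^5(Y;\Z)$. Thus $f^*y\mp y$ lifts to an integral class, and so it vanishes on the torsion subgroup of $H_4(Y)$.

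On $\pi_4(Y)=\pi_4(K)\oplus\Lambda$ the class $y$ evaluates as $(0,\lambda)$. It follows that $\lambda\psi_2=\pm\lambda$ on the torsion subgroup of $\Lambda$. Since $\psi_2=\pm h$ on $\Lambda_k$, we have $\lambda h=\pm\lambda$ on $(\Z/\ell)[\Delta]$. Therefore $h\in H'$.
\end{proof}

The bundles $\xi$ and $\xi\oplus\xi_c$ are stably PL isomorphic. By smoothing theory \cite{HM}, the PL manifold underlying $N$ has a smooth structure with stable tangent bundle $\xi\oplus\xi_c$. Give $M=\partial N$ the induced structure. The topological manifold has not changed, so $B(M)=\Gamma$. The proof of Lemma \ref{lm:lower} applies to the new structure, and with Lemma \ref{lm:stab} it gives $\Gamma'\subset\Bd(M)$.

If $f:M\to M_\tau$ is a diffeomorphism, then $h_\tau f$ preserves the stable tangent bundle of $M$. Hence the map $\varphi$ of (\ref{eq:phi}) preserves $\xi\oplus\xi_c$. The first factor in (\ref{eq:sigma}) then lies in $\Gamma'$ by Lemma \ref{lm:stab}, and the second does by Lemma \ref{lm:upper}. Thus $\Bd(M)=\Gamma'$.\qed\smallskip

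In the cases listed in Theorem \ref{thm:U}, Lemma \ref{lm:roth} shows that $\Bd(M)$ always contains $U_n(G,w)$. Theorem \ref{thm:diff} then gives the complete list of pairs $(\Bd(M),B(M))$.

\begin{ex}
Take $G=\Z/5$, $\Gamma=Wh(G)=\Z$ and $\Gamma'=k\Z$ with $k\geqslant1$. In each odd dimension $\geqslant37$ we obtain a smooth $h$-cobordism class whose members are all homeomorphic, but fall into exactly $k$ diffeomorphism classes.
\end{ex}

\end{document}
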